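\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Dg}{\Delta_g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bounds for OPE coefficients at finite higher spin gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the couplings of CFT operators to the stress tensor in terms of the higher spin gap $\Dg$, working directly in the CFT and in any dimension $d\ge3$. The algebra of light-ray operators gives one sum rule for each multipole of the energy flux, and conservation of the stress tensor gives a recursion relation for the contribution of each operator. We solve this relation and construct a combination of sum rules that we prove to be non-negative on every operator above the gap, whatever its spin. At large $N$ it follows that the $\ell$-th multipole of the flux between operators of low spin is $O(\Dg^{-\ell}\sqrt{\log\Dg})$. In particular, the non-minimal structures in $\langle\J\J T\rangle$ and $\langle TTT\rangle$ are suppressed by $\Dg^{-2}$ and $\Dg^{-4}$, up to the factor $\sqrt{\log\Dg}$. The proof uses no Regge pole and no flat space limit. In $d=3$ we also obtain explicit bounds, valid at finite $N$, that strengthen the conformal collider bounds. Finally we show that AdS unitarity does not force the non-minimal couplings to vanish at the Regge intercept, contrary to an earlier claim, and we find the range that it does allow.
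\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Ward identities fix only part of the coupling of a spinning operator to the stress tensor. The remaining OPE coefficients can be read from the energy flux $\E(\vec n)$ produced by a source at rest \cite{HM}. For a conserved current $\J$ and for the stress tensor $T$, with unit polarizations and unit total energy,
\begin{align}
\Omega_{d-2}\langle\E(\vec n)\rangle_\J&=1+a_2\Big(|\epsilon_in_i|^2-\frac1{d-1}\Big)\,,\nonumber\\
\Omega_{d-2}\langle\E(\vec n)\rangle_T&=1+t_2\Big(\epsilon^*_{ij}\epsilon_{ik}n_jn_k-\frac1{d-1}\Big)+t_4\Big(|\epsilon_{ij}n_in_j|^2-\frac2{d^2-1}\Big)\,,
\label{flux}
\end{align}
where $\Omega_{d-2}$ is the volume of the sphere. Positivity of the flux confines $a_2$, $t_2$ and $t_4$ to a bounded region. These are the conformal collider bounds.

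Much more should be true in a large $N$ CFT whose single-trace operators of spin $J>2$ have twist at least $\Dg\gg1$. Such a theory is conjectured to have a local bulk dual \cite{HPPS}, in which $a_2$, $t_2$ and $t_4$ measure higher derivative couplings. Bulk causality suggests \cite{CEMZ}
\begin{equation}
a_2,\ t_2\lesssim\Dg^{-2}\,,\qquad\qquad t_4\lesssim\Dg^{-4}\,.
\label{expect}
\end{equation}
The goal is to derive this from the CFT.

The first CFT arguments were based on the Regge limit \cite{AHKT,KPZ,LMP,CHP,MP}. They either set $\Dg=\infty$ or make assumptions on how the Regge data depend on $\Dg$. In particular, Costa, Hansen and Penedones \cite{CHP} argued that AdS unitarity forces the non-minimal couplings to the leading trajectory to vanish at the intercept. They then obtained \eqref{expect} by assuming that these couplings have an expansion in $\nu^2/\Dg^2$ with coefficients of order one. We shall see that the first step fails. Commutativity of energy flux operators gives another argument at infinite gap \cite{BHM,KKSZ}, and it expresses the non-minimal couplings as sums over heavy operators \cite{KKSZ}, but it does not by itself bound those sums.

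Quantitative results came from dispersive sum rules. For a scalar in AdS, bounds on contact interactions were derived from the CFT in \cite{CMRS2}, by lifting the flat space functionals of \cite{CMRS1}. For gravitons, sharp numerical bounds are known in flat space \cite{CLPS1,CLPS2}, and they predict $|a-c|/c\le23/\Dg^2$ at large gap in $d=4$. To turn such a prediction into a CFT bound, one needs a CFT functional that is positive on all heavy operators. Chang, Landau and Simmons-Duffin \cite{CLS} constructed the CFT version of a subset of the graviton sum rules, and computed their action in the regime $J\ll\Delta$. They left open the regime $J\sim\Delta$, and with it the question of positivity. To our knowledge this gap has not been closed.

In this paper we construct such a functional, for an external operator $\psi$ of any dimension and integer spin. Let $s\ge1$ be an integer at least as large as the spin of $\psi$. Suppose that all single-trace operators in $T\times\psi$ with spin larger than $s$ have twist at least $\Dg$. We shall prove that at large $N$, and for $\Dg$ above a fixed threshold,
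\begin{equation}
\sum_{X:\ J\le s}\big\|\Pi_XE_\ell|\psi\rangle\big\|^2\le c\,\frac{\log\Dg}{\Dg^{2\ell}}\,,\qquad\quad 2\le\ell\le2s\,.
\label{main}
\end{equation}
Here $E_\ell$ is the multipole of the energy flux defined in \eqref{fl}, $|\psi\rangle$ has unit norm and unit energy, and $\Pi_X$ projects on the multiplet $X$. The threshold and the constant $c$ depend only on $s$ and $\Delta_\psi$. Nothing is assumed about the number or the dimensions of the operators of spin $J\le s$. Besides unitarity and positivity of the flux, the inputs are the light-ray algebra \eqref{CS} and large $N$ factorization. The latter enters only at the last step, to drop a remainder from the finite $N$ inequality \eqref{finiteN}.

The consequences are collected in table \ref{tab}. In $d=3$ the dependence on $\Dg$ agrees with the flat space bound of \cite{CLPS1}, including the logarithm, if the AdS radius is used as infrared cutoff. In $d\ge4$ it is weaker than the flat space prediction by $\sqrt{\log\Dg}$. We do not compute the constant $c$.

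In section \ref{sec:sum} we derive the sum rules, and in section \ref{sec:heavy} we compute the contribution of a heavy operator. The bounds are obtained in section \ref{sec:bounds}. Section \ref{sec:intercept} revisits the intercept and section \ref{sec:end} lists what remains open. Appendix \ref{app:R} verifies two operator identities and appendix \ref{app:pos} contains the proof of positivity.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c}
$d$ & bound & valid for\\\hline
$\ge3$ & $|a_2|,|t_2|\lesssim\Dg^{-2}\sqrt{\log\Dg}\,,\quad|t_4|\lesssim\Dg^{-4}\sqrt{\log\Dg}$ & large $N$\\
$3$ & $a_2^2\le\dfrac{40}{\tau_3^2+3\tau_3+6}\,,\quad t_4^2\le\dfrac{544}{\tau_6^2+9\tau_6+24}$ & any $N$\\
$\ge3$ & couplings at the intercept lie in the interval \eqref{interval} & Regge pole
\end{tabular}
\caption{The bounds derived in this paper. Here $\tau_3$ is the lowest twist of spin $J\ge3$ in $T\times\J$, and $\tau_6$ is the lowest twist of spin $J\ge6$ in $T\times T$. The coefficient $t_2$ is absent in $d=3$.}
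\label{tab}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sum rules for the energy flux}
\label{sec:sum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first write the light-ray algebra in covariant form. We then choose test functions adapted to a three-dimensional conformal subgroup, and compute a double commutator with its Casimir.

\subsection{Light-ray algebra}

We use mostly plus signature, with $P_\mu,K_\mu$ Hermitian, $D,M_{\mu\nu}$ anti-Hermitian, and
\[
[D,P_\mu]=P_\mu\,,\qquad[K_\mu,P_\nu]=2\eta_{\mu\nu}D-2M_{\mu\nu}\,,\qquad[M_{\mu\nu},P_\rho]=\eta_{\nu\rho}P_\mu-\eta_{\mu\rho}P_\nu\,.
\]
For a function $f(z)$ of degree one on the future null cone, define $\E[f]=\int d\Omega\,f(1,\vec n)\,\E(\vec n)$. Then $\E[z_\mu]=P_\mu$, and $\E[f]\ge0$ if $f\ge0$ \cite{FLPW,HKT}. Conformal symmetry gives
\begin{equation}
[P_\mu,\E[f]]=0\,,\qquad[D,\E[f]]=\E[f]\,,\qquad[M_{\mu\nu},\E[f]]=\E[L_{\mu\nu}f]\,,
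\label{cov}
\end{equation}
with $L_{\mu\nu}=z_\mu\partial_\nu-z_\nu\partial_\mu$.

Map null infinity to a null plane, with coordinate $u$ along the light rays and transverse indices $A$. Smearing $\int du\,u\,T_{uu}$ and $\int du\,T_{uA}$ gives an operator $Q[V]$ for each scale invariant vector field $V$ on the null cone. The first integral accounts for the radial part of $V$ and the second for its angular part. The commutators derived in \cite{CTT,CS} (equations (3.10), (3.13) and (3.24) of \cite{CS}) read
\begin{equation}
[\E[f],\E[g]]=0\,,\qquad\qquad[Q[V],\E[g]]=\E[Vg]\,.
\label{CS}
\end{equation}
We take \eqref{CS} as our input, with the understanding that the products have finite expectation values which can be expanded in conformal multiplets. The condition for convergence is that the Regge intercept obeys $J_0<2$ \cite{KKSZ,BHMW}. It is met at finite $N$, where $J_0\le1$ \cite{CH}.

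We also need $[K_\mu,\E[f]]$. Acting on $\int du\,T_{uu}$, the generator $K_\mu$ produces the two integrals above and their transverse derivatives. It also produces the derivative of $\int du\,T_{uu}$ off the plane, which conservation turns into a multiple of $\partial^A\!\int du\,T_{uA}$. The result is therefore some $Q[V]$, and $V$ is the same in every theory. We read it from a free scalar particle of momentum $z$, for which $\E[f]=f(z)$, $K_\mu=(2z\cdot\partial+d-2)\partial_\mu-z_\mu\partial^2$, and $Q[V]$ is a first order operator with principal part $V$. This gives
\begin{equation}
[K_\mu,\E[f]]=Q[V_{\mu,f}]\,,\qquad V_{\mu,f}=2\big(f\,\partial_\mu+\partial_\mu f\;z\cdot\partial-z_\mu\,\partial f\cdot\partial\big)\,.
\label{K}
\end{equation}

\subsection{Multipoles}

From now on we use only the subgroup $SO(3,2)$ acting on $x^a=(x^0,x^1,x^2)$. Contractions are three-dimensional, and a multiplet means a multiplet of this subgroup. Its Casimir
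\[
\Cas=D(D-3)-\tfrac12M_{ab}M^{ab}-P^aK_a
\]
has eigenvalue $\Cas_X=\Delta(\Delta-3)+J(J+1)\ge-9/4$ on a multiplet $X$ of dimension $\Delta$ and spin $J$. Since the flux commutes with translations, we can work at $P^a=(1,0,0)$. There $X$ has orthonormal states $|X,m\rangle$ with $M_{12}=im$ and $|m|\le J$. For conserved currents only $m=\pm J$ occur.

Assumptions on the spectrum descend to this subgroup. A $d$-dimensional primary of spin at most $s$ (the length of the first row of its Young diagram) contains only multiplets with $J\le s$, because at this momentum $M_{12}$ acts only on its indices. A primary of twist $\tau$ contains only multiplets with $\Delta-J\ge\tau$, because derivatives cannot lower the twist.

Write $t=z^0$, $\zeta=z_1+iz_2$, $\rho=\sqrt{t^2-|\zeta|^2}$ and $w=\zeta/(t+\rho)$. On the null cone, $\rho$ is the length of the remaining $d-3$ components of $z$. For $n_\theta=(1,\cos\theta,\sin\theta)$ let
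\[
q_\theta=-n_\theta\cdot z=\tfrac12(t+\rho)\,|1-we^{-i\theta}|^2\,.
\]
For $\ell\ge2$ we define
\begin{equation}
f_\ell=\oint\frac{d\theta}{2\pi}\,e^{i\ell\theta}q_\theta\log q_\theta=\frac{w^\ell\,(t+\ell\rho)}{\ell(\ell^2-1)}\,,\qquad\qquad E_\ell=\E[f_\ell]\,.
\label{fl}
\end{equation}
The operator $E_\ell$ raises $m$ by $\ell$. In $d=3$ it is a Fourier mode of the flux. In $d>3$ the first non-smooth term of $f_\ell$ is $\rho^3$, so $f_\ell$ is twice differentiable on the celestial sphere, which is all that \eqref{K} requires. The integral representation gives
\begin{equation}
\partial_tf_\ell=-\frac{w^\ell}{\ell}\,,\qquad\partial_\zeta f_\ell=\frac{w^{\ell-1}}{2(\ell-1)}\,,\qquad\partial_{\bar\zeta}f_\ell=\frac{w^{\ell+1}}{2(\ell+1)}\,.
\label{df}
\end{equation}
Hence, with $L_\pm=L_{01}\pm iL_{02}$,
\begin{equation}
L_{12}f_\ell=i\ell f_\ell\,,\qquad L_+f_\ell=(\ell+2)f_{\ell+1}\,,\qquad L_-f_\ell=-(\ell-2)f_{\ell-1}\,.
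\label{Lf}
\end{equation}
For $\ell=2$ the last relation is replaced by $L_-f_2=-\zeta/2$. This has the same effect as setting it to zero, since $\E[\zeta]=P_1+iP_2$ vanishes on our states.

\subsection{Sum rules}

We proceed as in the derivation of the $f$-sum rule of many-body physics, with $\Cas$ in place of the Hamiltonian. Equations \eqref{cov}, \eqref{CS} and \eqref{K} give
\[
\big[[\Cas,\E[f]],\E[g]\big]=2\,\E[f]\E[g]-\E[L_{ab}f]\,\E[L^{ab}g]-2P^a\,\E\big[f\partial_ag+g\partial_af-z_a\,\partial f\cdot\partial g\big]\,.
\]
Set $f=f_\ell$ and $g=\bar f_\ell$, and take the expectation value in a state $|\psi,m\rangle$. The left hand side becomes $-\langle E_\ell^\dagger(\Cas-\Cas_\psi)E_\ell+E_\ell(\Cas-\Cas_\psi)E_\ell^\dagger\rangle$. Define
\begin{equation}
W_\ell(X)=\big\|\Pi_XE_\ell|\psi,m\rangle\big\|^2+\big\|\Pi_XE^\dagger_\ell|\psi,m\rangle\big\|^2\,,
\end{equation}
so that $\sum_XW_\ell(X)=2\langle E_\ell^\dagger E_\ell\rangle$ by commutativity. Using \eqref{Lf} we obtain, for every $\ell\ge2$,
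\begin{equation}
\sum_X\Xi_\ell(X)=2\big\langle\E[\Gamma_\ell]\big\rangle\,,
\label{sumrule}
\end{equation}
where $\Gamma_\ell=\partial_t|f_\ell|^2+t\,\partial f_\ell\cdot\partial\bar f_\ell$ and
\begin{equation}
\Xi_\ell=\big(\Cas_X-\Cas_\psi+1-\ell^2\big)W_\ell+\tfrac12(\ell+2)^2\,W_{\ell+1}+\tfrac12(\ell-2)^2\,W_{\ell-1}\,.
\label{Xi}
\end{equation}
This is a superconvergence relation of the kind studied in \cite{KKSZ,CLS}, integrated over angles with its contact term included.

With $\xi=|w|^2\le1$, equation \eqref{df} gives
\begin{equation}
\frac{\Gamma_\ell}{t}=\frac{\xi^{\ell-1}}{2(\ell-1)^2}-\frac{\xi^\ell}{\ell^2}+\frac{\xi^{\ell+1}}{2(\ell+1)^2}-\frac{2\xi^\ell}{\ell^2(\ell^2-1)}\Big(1+\ell\,\frac{1-\xi}{1+\xi}\Big)=\int_0^\xi dx\,x^{\ell-2}\,\sigma(x,\xi)\,,
\label{Gamma}
\end{equation}
where, by partial fractions in $\ell$,
\begin{equation}
\sigma(x,\xi)=\frac{(1+x)^2}{2}\log\frac\xi x-\frac{2(1+x)(\xi-x)}{1+\xi}\ \le\ 2\log\frac1x\,.
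\label{sigma}
\end{equation}

In $d=3$ we have $\xi=1$, and there are two simple checks. First, setting $x=\tanh^2(L/2)$ gives $\sigma=(1-x^2)\,Q_1(\cosh L)$, where the Legendre function $Q_1$ is the transverse propagator of the AdS$_4$ graviton at impact parameter $L$. Second, take $\psi=\phi^2$ in the free scalar theory, and multiply \eqref{sumrule} by $\ell^2(\ell^2-1)^2$. The right hand side is $2(\ell^2+1)$. The state consists of two particles moving back to back, so only even multipoles act, and $E_\ell$ produces the current of spin $\ell$, with $\Cas_X-\Cas_\psi=2\ell^2$. The left hand side is $2(\ell^2+1)$ for even $\ell$ and $(\ell-1)^2+(\ell+1)^2$ for odd $\ell$, as required.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contribution of a heavy operator}
\label{sec:heavy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To combine sum rules with different $\ell$ we need the dependence of $W_\ell(X)$ on $\ell$. It is fixed by a relation analogous to the angular condition of current algebra \cite{DGM}. In $d=3$ the underlying linear relation between descendants of $\E$ is implicit in the algebra of \cite{SW}.

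\subsection{Angular condition}

Let $\phi(z^a)$ have degree two and satisfy $\partial^2\phi=0$. The vector field $V_{a,\partial^a\phi}$ in \eqref{K} then vanishes, so $[K^a,\E[\partial_a\phi]]=0$. To use this at fixed momentum we complete $K_a$ to
\begin{equation}
\R_a=-P^2K_a+P_a\Big(D(D-3)+\tfrac12M_{bc}M^{bc}\Big)+2P^bM_{ba}(D-2)+2P^cM_{cb}M^b{}_a\,.
\label{R}
\end{equation}
In appendix \ref{app:R} we check that $\R_a$ is Hermitian and that
\begin{equation}
[\R_a,P_b]=0\,,\qquad\qquad\big[\R^a,\E[\partial_a\phi]\big]=0\,.
\label{Rid}
\end{equation}
For $\ell\ge3$ we may take $\phi=\frac12\oint\frac{d\theta}{2\pi}e^{i\ell\theta}q_\theta^2\log q_\theta$, for which $\partial_a\phi=-\oint\frac{d\theta}{2\pi}e^{i\ell\theta}n_{\theta a}\,q_\theta\log q_\theta$. With $R_\pm=\frac12(\R_1\pm i\R_2)$ we find
\begin{equation}
[\R^0,E_\ell]=[R_+,E_{\ell-1}]+[R_-,E_{\ell+1}]\,,\qquad\ell\ge3\,.
\label{angular}
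\end{equation}

To evaluate $\R_a$ on a multiplet, act on the primary at the origin and project on $P^a=(1,0,0)$. On the primary $K_a=0$, $D=\Delta$ and $(M_{01},M_{02},M_{12})=(S_x,S_y,iS_z)$, where $\vec S$ are spin $J$ matrices. Setting $I=\Delta-2$, this gives
\[
\R^0=\Cas_X-2S_z^2\,,\qquad\qquad R_\pm=S_\pm(I\mp S_z)\,.
\]
Since $R_+^\dagger=R_-$, the matrix $H=\R^0+2-R_+-R_-$ is tridiagonal in the orthonormal basis, with
\begin{gather}
H_{\mu\mu}=A_\mu+B_{\mu-1}\,,\qquad H_{\mu+1,\mu}=H_{\mu,\mu+1}=-\sqrt{A_\mu B_\mu}\,,\nonumber\\
A_\mu=(J-\mu)(J+\mu+1)\,,\qquad B_\mu=(I-\mu)(I+\mu+1)\,.
\end{gather}
In terms of $U_{\mu m}=\langle X,\mu|E_{\mu-m}|\psi,m\rangle$, condition \eqref{angular} reads
\begin{equation}
(H_XU)_{\mu m}=(UH_\psi)_{\mu m}\,,\qquad\mu-m\ge3\,.
\label{HU}
\end{equation}

\subsection{Solution}

Let $\psi$ have spin at most $s$, and let $X$ have $J>s$ and $I-J>s$. Equation \eqref{HU} determines each row of $U$ from the rows above it, so the whole matrix follows from the row $\mu=J$. Write $U_{\mu m}=\sqrt{G(\mu)}\,p_m(\mu)$ with
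\begin{equation}
G(\mu)=\frac{\Gamma(J+1+\mu)\,\Gamma(I+1-\mu)}{\Gamma(J+1-\mu)\,\Gamma(I+1+\mu)}\,,\qquad\qquad\frac{G(\mu+1)}{G(\mu)}=\frac{A_\mu}{B_\mu}\,.
\label{G}
\end{equation}
For the row vector $p(\mu)$ the recursion becomes
\[
B_{\mu-1}\big(p(\mu)-p(\mu-1)\big)-A_\mu\big(p(\mu+1)-p(\mu)\big)=p(\mu)H_\psi\,.
\]
If $H_\psi$ is replaced by the number $j(j+1)$, this is the difference equation of the Hahn polynomials (\cite{KLS}, section 9.5). Its solution with $p(J)=1$ is
\[
{}_3F_2(-j,j+1,\mu-J;\,-I-J,I-J+1;\,1)\,.
\]
For integer $\mu\le J$ this is a polynomial in $j(j+1)$, so we can substitute the matrix back. We obtain
\begin{equation}
p(\mu)=g\sum_{n=0}^{J+s}\frac{(\mu-J)_n}{n!\,(-I-J)_n\,(I-J+1)_n}\prod_{i=0}^{n-1}\big(i(i+1)-H_\psi\big)\,.
\label{p}
\end{equation}
The row vector $g=p(J)$ contains the OPE coefficients. Its entries with $m>J-2$ do not affect any $U_{\mu m}$ with $\mu-m\ge2$, and we set them to zero. The upper limit of the sum is immaterial for the integers $-s\le\mu\le J$, and it defines a continuation to complex $\mu$.

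In the rest of the paper, except in section \ref{sec:3d}, we sum $W_\ell$ and \eqref{sumrule} over the states $m$ of $\psi$. The terms with $E_\ell$ then contribute
\begin{equation}
\sum_mG(m+\ell)\,\big|p_m(m+\ell)\big|^2
\label{block}
\end{equation}
to $W_\ell(X)$, where $G(\mu)$ is set to zero at integers $\mu>J$. The reflection $z_2\to-z_2$ preserves all the relations that we used, whether or not it is a symmetry of the theory. The terms with $E_\ell^\dagger$ therefore have the same form, with another vector $g$.

For large $I-J$ and $J$, \eqref{block} is roughly proportional to $x^\ell$, where
\begin{equation}
x=\Big(\frac{2J+1}{2I+1}\Big)^2
\label{x}
\end{equation}
plays the role of $\tanh^2(L/2)$. The sum rules thus measure moments of a distribution in impact parameter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for OPE coefficients}
\label{sec:bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

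We begin with the bounds that follow from a single sum rule. We then combine all the sum rules to resolve impact parameters of order $1/\Dg$.

\subsection{Explicit bounds in three dimensions}
\label{sec:3d}

In $d=3$ let $\hat E_\ell=\ell(\ell^2-1)E_\ell=\int d\theta\,e^{i\ell\theta}\E(\theta)$. Dropping the non-negative terms $W_{\ell\pm1}$ from \eqref{sumrule}, we have in any state $|\psi,m\rangle$
\begin{equation}
\big\langle\hat E_\ell^\dagger(\Cas-\Cas_\psi)\hat E_\ell\big\rangle+\big\langle\hat E_\ell(\Cas-\Cas_\psi)\hat E_\ell^\dagger\big\rangle\le2(\ell^2+1)+2(\ell^2-1)\big\langle\hat E_\ell^\dagger\hat E_\ell\big\rangle\,.
\label{single}
\end{equation}
Take the state $|T,-2\rangle$, with $\Cas_T=6$, and $\ell=4$. The state $\hat E_4|T,-2\rangle$ contains only spins $J\ge2$, for which unitarity gives $\Cas_X\ge6$. The first term is thus non-negative. The state $\hat E_4^\dagger|T,-2\rangle$ has the same norm, but it contains only spins $J\ge6$, for which $\Cas_X\ge\tau_6^2+9\tau_6+60$. Hence
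\[
(\tau_6^2+9\tau_6+24)\,\langle\hat E_4^\dagger\hat E_4\rangle\le34\,.
\]
By \eqref{flux}, $\langle T,2|\hat E_4|T,-2\rangle=t_4/4$. The same steps apply to $|\J,-1\rangle$ with $\ell=2$, where $\Cas_\J=0$ and the matrix element is $a_2/2$. We conclude that
\begin{equation}
t_4^2\le\frac{544}{\tau_6^2+9\tau_6+24}\,,\qquad\qquad a_2^2\le\frac{40}{\tau_3^2+3\tau_3+6}\,.
\label{3d}
\end{equation}
If parity is broken the matrix elements are complex, and \eqref{3d} bounds their modulus.

At twist one these are the collider bounds $|t_4|\le4$ and $|a_2|\le2$, which free fields saturate. For any larger twist they are strictly stronger. They quantify the observation that saturation requires a free theory \cite{Z}. Other refinements of the collider bounds can be found in \cite{MMWX,CCB}.

\subsection{A positive functional}

As in \cite{CMRS1}, we smear over a compact range of momentum transfers, so as to obtain a positive function of the impact parameter. Let $\vartheta(k)\ge0$ be a non-zero smooth radial function on an auxiliary $\mathbb R^4$, supported in $|k|<1/2$, and let $\Theta=\vartheta*\vartheta$. Denote Fourier transforms by hats, and set $y=b^2/4$, where $b$ is conjugate to $k$. We define
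\begin{equation}
\Phi(y)=(1+\lambda y)^{2s}\,\widehat\Theta(b)+\widehat{\big(\Theta/|k|\big)}(b)=\sum_{n=0}^\infty\Phi_n\,y^n\,.
\end{equation}
This function has three properties that we need.

First, $\widehat\Theta=\hat\vartheta^2$ is non-negative and decays rapidly, and the second term is a positive multiple of $\widehat\Theta*|b|^{-3}$. Therefore
\begin{equation}
c_1(1+y)^{-3/2}\le\Phi(y)\le c_2(1+y)^{-3/2}\,,\qquad y\ge0\,,
\label{Phipos}
\end{equation}
with positive $c_1$ and $c_2$. Second, we can fix $\lambda$ large enough that $\Phi_0,\dots,\Phi_{2s-1}$ are positive. Third, $\Phi$ is the transform of a radial function $F(k)$ that is supported inside the unit ball and is smooth apart from a $1/|k|$ singularity. Averaging the plane wave over angles gives
\begin{equation}
\Phi_n=\frac{(-1)^n\,\mathcal M(n)}{n!\,(n+1)!}\,,\qquad\qquad\mathcal M(n)=\int d^4k\,|k|^{2n}F(k)\,.
\label{Mellin}
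\end{equation}
The function $\mathcal M(n)$ is analytic for $\Re n>-3/2$. Integrating by parts in $\log|k|$ shows that it decays faster than any power of $|n|$ in the half plane $\Re n\ge-1$.

Our functional is
\begin{equation}
\omega[X]=\sum_{n=0}^\infty\Phi_n\,\Lambda^{2n}\,\Xi_{n+2}(X)\,,\qquad\qquad\Lambda=\varepsilon\Dg\,.
\label{omega}
\end{equation}
In appendix \ref{app:pos} we prove that there is an $\varepsilon>0$, depending only on $s$ and $\Delta_\psi$, such that for $\Dg$ large enough
\begin{equation}
\omega[X]\ge0\qquad\text{for all }X\text{ with }J>s\text{ and }\Delta-J\ge\Dg\,.
\label{pos}
\end{equation}
This holds for any OPE coefficients and any ratio $J/\Delta$, and $X$ need not be single-trace.

\subsection{Bound on the multipoles}

Below, $\lesssim$ denotes an inequality up to a constant that depends only on $s$ and $\Delta_\psi$. The sums over $n$ and $X$ can be exchanged. Indeed, positivity and commutativity of the flux give $\|E_\ell\|\le\sup|f_\ell(1,\vec n)|\le1$ at unit energy. Together with \eqref{sumrule} and $\Cas_X\ge-9/4$, this bounds $\sum_X|\Xi_\ell(X)|$ by a power of $\ell$, while $\Phi_n$ decays factorially.

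Using \eqref{Gamma}, \eqref{sigma}, \eqref{Phipos} and positivity of the flux, we find
\begin{equation}
\sum_X\omega[X]\le4(2s+1)\int_0^1dx\,\Phi(\Lambda^2x)\log\frac1x\ \lesssim\ \frac{\log\Lambda}{\Lambda^2}\,.
\label{total}
\end{equation}

Next consider a multiplet with $J\le s$, of any dimension. It has $W_\ell=0$ for $\ell>2s$. Collecting the coefficient of each $W_\ell$, with $\Phi_{-1}=0$,
\[
\omega[X]=\sum_{\ell=2}^{2s}W_\ell\,\Lambda^{2\ell-2}\left[\frac{(\ell-1)^2}{2}\Phi_{\ell-1}+\frac{\Cas_X-\Cas_\psi+1-\ell^2}{\Lambda^2}\Phi_{\ell-2}+\frac{(\ell+1)^2}{2\Lambda^4}\Phi_{\ell-3}\right].
\]
The coefficients $\Phi_n$ that appear are non-negative and $\Cas_X\ge-9/4$. Thus for large $\Lambda$ the bracket is at least $\Phi_{\ell-1}/4>0$.

Combining this with \eqref{pos} and \eqref{total}, we arrive at
\begin{equation}
\sum_{\ell=2}^{2s}\Dg^{2\ell}\sum_{X:\,J\le s}W_\ell(X)\ \lesssim\ \log\Dg+\Dg^2\,\mathcal L\,,\qquad\mathcal L=\Bigg|\sum_{J>s,\ \Delta-J<\Dg}\omega[X]\Bigg|\,.
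\label{finiteN}
\end{equation}
So far we have not used large $N$, and $\Dg$ is any sufficiently large number.

Now let $\Dg$ be the single-trace gap of a large $N$ theory. Then only multi-trace operators enter $\mathcal L$. The flux annihilates the vacuum, so the disconnected correlator does not contribute, and their effect is a bulk loop of order $1/C_T$ \cite{BHM,KKSZ}. As in \cite{CMRS2}, we regard the suppression of such loops as part of the large $N$ assumption, that is, $\mathcal L\to0$ as $N\to\infty$ at fixed $\Dg$. This proves \eqref{main}.

\subsubsection{Correlator $\langle\J\J T\rangle$}

Take for $\psi$ the multiplet of $\J_a$, and $s=2$. Let $e=(1,i,0,\dots,0)/\sqrt2$. The state $|\psi,-1\rangle$ is a superposition, with a weight fixed by the two-point function, of states with momentum $(1,0,0,p_\perp)$ and polarization $\bar e$. The flux conserves $p_\perp$. In the rest frame of each such state, $f_\ell$ equals $(e\cdot n)^\ell$ times a positive function. By \eqref{flux}, the matrix element of $E_2$ from polarization $\bar e$ to polarization $e$ is proportional to
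\[
a_2\int d\Omega\,f_2\,(\bar e\cdot n)^2\,,
\]
and the integral is strictly positive. Keeping only this term in \eqref{main} gives
\begin{equation}
|a_2|\lesssim\frac{\sqrt{\log\Dg}}{\Dg^2}\,.
\end{equation}

\subsubsection{Correlator $\langle TTT\rangle$}

Take the spin two multiplet of $T_{ab}$, with $s=2$ and initial polarization $\bar e_i\bar e_j$. For $\ell=4$ and final polarization $e_ie_j$, only the $t_4$ structure contributes, through the positive integral $\int d\Omega\,f_4(\bar e\cdot n)^4$. For $\ell=2$ choose the final polarization $e_i\bar e_j+\bar e_ie_j-\frac2{d-1}\delta_{ij}$. The matrix element is then proportional to
\[
t_2\,\frac{d-3}{d-1}\int d\Omega\,f_2\,(\bar e\cdot n)^2\,,
\]
plus a bounded multiple of $t_4$. Therefore
\begin{equation}
|t_4|\lesssim\frac{\sqrt{\log\Dg}}{\Dg^4}\quad(d\ge3)\,,\qquad\qquad|t_2|\lesssim\frac{\sqrt{\log\Dg}}{\Dg^2}\quad(d\ge4)\,.
\end{equation}
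In $d=4$ the second estimate also holds for $(c-a)/c=t_2/6+4t_4/45$.

The terms that we dropped are also of interest. They bound the couplings $\langle TTX\rangle$ to all other operators of spin $J\le2$, summed over $X$. A suppression of such couplings was argued from the Regge limit in \cite{MP}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{AdS unitarity at the intercept}
\label{sec:intercept}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now explain why the argument of \cite{CHP} does not give these bounds. In the notation of that paper, with $h=d/2$, a Regge pole exchanged between a current and a scalar gives
\begin{equation}
\Im\chi(S,L)=\int d\nu\,S^{j(\nu)-1}\,b(\nu)\left[1+\frac{r_4(\nu)}{r_1(\nu)}\,\hat{\mathcal D}_4\right]\Omega_{i\nu}(L)\,.
\label{chi}
\end{equation}
Here $\Omega_{i\nu}$ is the harmonic function on $H_{d-1}$, the operator $-\hat{\mathcal D}_4$ is the traceless part of $\nabla_i\nabla_j$, and $r_4$ is the non-minimal coupling. We assume that $b(0)>0$ and that $j(\nu)$ has a non-degenerate global maximum at $\nu=0$ on the real axis. AdS unitarity states that the matrix \eqref{chi} is non-negative. It was concluded in section 4.2 of \cite{CHP} that $r_4(0)=0$, because the saddle point expression for the non-minimal term is enhanced by $1/L^2$ at small $L$.

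However, $\Omega_{i\nu}(L)$ is smooth at $L=0$. It is a positive average of plane waves,
\[
\Omega_{i\nu}(L)=\Omega_{i\nu}(0)\,\varphi_\nu(L)\,,\qquad\varphi_\nu(L)=\int\frac{d\Omega}{\Omega_{d-2}}\,\big(\cosh L-\sinh L\;\vec n\cdot\vec n_0\big)^{1-h-i\nu}\,,
\]
and $\Omega_{i\nu}(0)\propto\nu^2$ at small $\nu$. At fixed $L$ and large $S$, Laplace's method gives, up to a positive constant,
\begin{equation}
\Im\chi\simeq\frac{S^{j(0)-1}}{(\ln S)^{3/2}}\left[1+\frac{r_4(0)}{r_1(0)}\,\hat{\mathcal D}_4\right]\varphi_0(L)\,.
\label{laplace}
\end{equation}
On each plane wave in $\varphi_0$, the operator $\hat{\mathcal D}_4$ acts as $-h(h-1)\big(u_iu_j-\frac{\delta_{ij}}{d-1}\big)$, where $u$ is the unit vector along the gradient of the wave. Thus \eqref{laplace} is non-negative for all $L$ if
\begin{equation}
-\frac{d-1}{h(h-1)}\ \le\ \frac{r_4(0)}{r_1(0)}\ \le\ \frac{d-1}{(d-2)\,h(h-1)}\,.
\label{interval}
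\end{equation}
This condition is also necessary, because $\varphi_0\sim Le^{(1-h)L}$ behaves as a single plane wave at large $L$. The same reasoning applies to the stress tensor. There the inequalities of \cite{CHP} for $t_2(0,L)$ and $t_4(0,L)$ must be imposed only on their limits as $L\to\infty$. These conditions have the form of the continuous spin positivity of \cite{KSD}, taken at the intercept.

The discrepancy is easy to locate in $d=4$, where $\varphi_0=L/\sinh L$ and
\[
\frac{\hat{\mathcal D}_4\varphi_0}{\varphi_0}=\Big(1-3\coth^2L+\frac{3\coth L}{L}\Big)\Big(u_iu_j-\frac{\delta_{ij}}3\Big)\,,
\]
with $u$ now radial. In \cite{CHP} the factor of $L$ comes from the position of the saddle and is not differentiated. This drops the term $3\coth L/L$, which is of the same order in $1/\ln S$ and cancels the singularity.

There are also examples with $r_4(0)\neq0$ that are positive at all energies. Let $k_t\propto t^{-3/2}e^{-t-L^2/4t}L/\sinh L$ be the heat kernel on $H_3$. The entries of $\hat{\mathcal D}_4k_1$ are bounded by a multiple of $k_2$, so $k_2+\delta\,\hat{\mathcal D}_4k_1$ is positive for small $\delta$. Convolution with $k_{\mathcal D\ln S}$ preserves positivity for all $S>1$. Up to a power of $S$, it produces \eqref{chi} with $j(\nu)=j(0)-\mathcal D\nu^2$ and with $r_4(0)/r_1(0)$ a non-zero number independent of $\mathcal D$. Unitarity of a Regge pole therefore does not make the non-minimal coupling small, however flat the trajectory is.

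%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
\label{sec:end}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the light-ray algebra and a gap in the higher spin spectrum suppress every multipole $\ell\ge2$ of the energy flux between operators of low spin. The main new ingredient is the exact expression \eqref{block}. It is simple enough that positivity can be proved for all heavy operators at once, without treating the flat space and Regge regimes as separate limits.

Two quantitative questions remain. The first is the logarithm in $d\ge4$. It appears because our test functions do not resolve the directions transverse to the $SO(3,2)$ subgroup, so that \eqref{sigma} is a two-dimensional propagator. The results of \cite{CLPS2} suggest that additional sum rules would remove it, but we have not shown this. The second is the constant in \eqref{main}. Our proof takes $\varepsilon$ small and is far from optimal. Since \eqref{sumrule} and \eqref{block} are exact, they could be used to search for optimal functionals directly at finite $\Dg$.

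\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The operator $\R_a$}
\label{app:R}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix we verify \eqref{Rid}. Let $f(z^a)$ have degree one, with $\partial^2f=0$. Then
\[
\tfrac12L_{bc}L^{bc}f=-2f\,,\qquad L_{cb}L^b{}_af=z_c\partial_af+\eta_{ca}f-(z\cdot z)\,\partial_c\partial_af\,.
\]
We move $D$ and $M$ to the right using $[YZ,\E]=[Y,\E]Z+[Z,\E]Y+[Y,[Z,\E]]$. Writing $\{f\}$ for $\E[f]$, we find
\begin{align}
[\R_a,\{f\}]={}&-P^2[K_a,\{f\}]+2\big(P_a\{f\}+P^b\{L_{ba}f\}\big)D\nonumber\\
&+P_a\{L_{bc}f\}M^{bc}+2P^b\{f\}M_{ba}+2P^c\{L_{cb}f\}M^b{}_a+2P^c\{L^b{}_af\}M_{cb}\nonumber\\
&-4P_a\{f\}-2P^b\{L_{ba}f\}+2P^c\{L_{cb}L^b{}_af\}\,.
\label{Rcomm}
\end{align}

For $f=z_e$ the first line equals $2P^2M_{ae}$, the second equals $-2P^2M_{ae}$ and the third vanishes. This proves $[\R_a,P_e]=0$.

Now set $f=\partial^a\phi$ and sum over $a$. We have $L_{ba}\partial^a\phi=-\partial_b\phi$ and $[K^a,\{\partial_a\phi\}]=0$, so the first line vanishes. In the second line the second and fourth terms cancel, while the first and third equal $\pm2P^a\{z_b\partial_c\partial_a\phi\}M^{bc}$. The third line is $(-4+2+2)P^a\{\partial_a\phi\}=0$.

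Finally, reordering shows that $\R_a^\dagger-\R_a$ is a real linear combination of $P_aD$, $P^bM_{ba}$ and $P_a$. It commutes with translations, so only $P_a$ can appear. It is also anti-Hermitian, so it vanishes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of positivity}
\label{app:pos}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix we prove \eqref{pos}. Since $\omega$ is linear, it is enough to treat one term of the form \eqref{block}, with $g\ne0$. We have $J>s$, $I-J\ge\Dg-2$ and $\Cas_X\asymp I^2$. Implicit constants depend only on $s$ and $\Delta_\psi$, and not on $\varepsilon$. The letter $A$ denotes an exponent that depends only on $s$ and may change from line to line. With $x<1$ as in \eqref{x}, we define
\[
\|g\|^2=\sum_mx^m|g_m|^2\,,\qquad\N=x^2\|g\|^2\,,\qquad y=\Lambda^2x\,.
\]
We also continue \eqref{block} to complex $n=\ell-2$ by
\[
W(n)=\sum_mG(\mu)\,p_m(\mu)\,\overline{p_m(\bar\mu)}\,,\qquad\mu=m+2+n\,,
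\]
and define $\Xi(n)$ from $W(n)$ by \eqref{Xi}.

\subsection{Estimates for $p(\mu)$ and $G(\mu)$}

We first show that
\begin{equation}
\|p(\mu)-g\|\lesssim\frac{(1+|\mu|)^{2s}}{I-J}\,\|g\|\,,\qquad|\mu|\le I\,.
\label{pest}
\end{equation}
Consider the term $n\ge1$ of \eqref{p}, and let $n'=\min(n,2s)$. The matrix product has ordinary norm $\lesssim(n-1)!\,n!$. Since $H_\psi$ is tridiagonal, the product changes $m$ by at most $n'$, which costs a factor $\lesssim x^{-n'/2}$ in the weighted norm. Next,
\[
\left|\frac{(\mu-J)_n}{(-I-J)_n}\right|=\prod_{i=0}^{n-1}\frac{|\mu-J+i|}{I+J-i}\lesssim\big[(1+|\mu|)\sqrt x\,\big]^{n'}\,.
\]
Indeed, each of the first $n'$ factors is $\lesssim(1+|\mu|)\sqrt x$. Of the others, those with $i\le J$ are at most one, and there are at most $s$ more, each of order one. The powers of $x$ cancel, and \eqref{pest} follows from
\[
\sum_{n\ge1}\frac{(n-1)!}{(I-J+1)_n}=\frac1{I-J}\,.
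\]

We need three estimates for $G$. At integers, $G(0)=1$ and
\[
\frac{A_\mu}{B_\mu}=\frac{(J+\frac12)^2-(\mu+\frac12)^2}{(I+\frac12)^2-(\mu+\frac12)^2}\,.
\]
For $-s\le\mu<J$ this ratio is at most $x$, and it is $\gtrsim x$ if in addition $\mu\le s+1$. Therefore
\begin{equation}
G(\mu)\lesssim x^\mu\quad(\mu\ge-s)\,,\qquad\qquad G(\mu)\gtrsim x^\mu\quad\big(-s\le\mu\le\min(J,s+2)\big)\,.
\label{Gint}
\end{equation}

In the strip $|\Re\mu|\le s+2$, and for $J\ge2s+6$,
\begin{equation}
G(\mu)=x^\mu\Big[1+O\big((1+|\mu|)^A/J\big)\Big]\,.
\label{Gstrip}
\end{equation}
To see this, consider $a^{-2\mu}\,\Gamma(a+\frac12+\mu)/\Gamma(a+\frac12-\mu)$ for $a=J+\frac12$ and for $a=I+\frac12$. If $|\mu|^3\le a$, Stirling's formula shows that it equals $1+O\big((1+|\mu|)^3/a\big)$. Otherwise both it and its inverse are $\lesssim(1+|\mu|)^{2s+4}$, and we can use $1\le|\mu|^3/a$.

Finally, with $I_0=\lfloor I\rfloor$,
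\[
G(\mu)=\frac{\Gamma(I_0+1+\mu)\,\Gamma(I+1-\mu)}{\Gamma(I_0+1-\mu)\,\Gamma(I+1+\mu)}\prod_{i=J+1}^{I_0}\frac{i-\mu}{i+\mu}\,.
\]
The prefactor is bounded for $|\mu|\le2I/3$ by Stirling's formula, and each factor of the product has modulus at most one for $\Re\mu\ge0$. Hence
\begin{equation}
|G(\mu)|\lesssim1\,,\qquad\Re\mu\ge0\,,\quad|\mu|\le2I/3\,.
\label{Garc}
\end{equation}

\subsection{Small impact parameter}

Recall that $g_m=0$ for $m+2>J$. For large $\Dg$, equations \eqref{pest} and \eqref{Gint} give $W(0)\gtrsim\N$. They also give $W(n)\lesssim(1+n)^A\N x^n$ for all integers $n\ge0$. Since $\Cas_X\gtrsim\Lambda^2/\varepsilon^2$, it follows that
\[
\Xi(0)\gtrsim\Cas_X\N\,,\qquad\Lambda^{2n}|\Xi(n)|\lesssim(1+n)^A\,\Cas_X\N\,\big(y^n+\varepsilon^2y^{n-1}\big)\quad(n\ge1)\,.
\]
For $y\le1$, the terms $n\ge1$ in \eqref{omega} therefore add up to $O\big((y+\varepsilon^2)\,\Cas_X\N\big)$. As $\Phi_0>0$, there is a fixed $y_0\in(0,1)$ such that $\omega[X]>0$ for $y\le y_0$ and all sufficiently small $\varepsilon$.

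\subsection{Large impact parameter}

Now let $y\ge y_0$. We have $J+\frac12=(I+\frac12)\sqrt y/\Lambda$ and $y\le\Lambda^2$. For small $\varepsilon$ the spin $J$ is therefore large, and
\begin{equation}
\frac1J+\frac1{I-J}\lesssim\frac{\varepsilon}{\sqrt y}\,.
\label{small}
\end{equation}
We write
\begin{equation}
\frac{\omega[X]}{\Cas_X}=\N\,\Phi(y)+\sum_{n=0}^\infty\Phi_n\Lambda^{2n}Z(n)\,,\qquad Z(n)=\frac{\Xi(n)}{\Cas_X}-\N x^n\,.
\label{split}
\end{equation}
The terms of this sum can be exponentially large in $\sqrt y$, so we estimate it by a contour integral.

Choose a half-integer $R$ with $|R-I/2|\le1$. For small $\varepsilon$ we have $R>e\Lambda+1$. The function $Z(n)$ is analytic in the half disc $\Re n\ge-1$, $|n+1|\le R$, and it takes the physical values at the non-negative integers inside. By \eqref{Mellin}, the terms with $n<R-1$ equal the clockwise integral around this half disc,
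\[
\oint\frac{dn}{2\pi i}\,\frac{\Gamma(-n)}{\Gamma(n+2)}\,\Lambda^{2n}\,\mathcal M(n)\,Z(n)\,.
\]

On the vertical side $\Re n=-1$, the ratio of Gamma functions has modulus one. Equations \eqref{pest}, \eqref{Gstrip} and \eqref{small} give
\[
|Z(n)|\lesssim(1+|n|)^A\,\N x^{-1}\,\frac{\varepsilon}{\sqrt y}\,.
\]
Here we used $1/(x\Cas_X)\lesssim1/J^2$ for the term $W(n-1)$ in $\Xi(n)$. Since $\mathcal M$ decays rapidly, this side contributes $O(\varepsilon\N y^{-3/2})$.

On the arc, the reflection formula and Stirling's formula give
\[
\left|\frac{\Gamma(-n)}{\Gamma(n+2)}\Lambda^{2n+2}\right|\lesssim\Big(\frac{e\Lambda}{R}\Big)^{2\Re n+2}\le1\,.
\]
Equations \eqref{pest}, \eqref{Gstrip} and \eqref{Garc}, together with $x^{-1}\lesssim I^2$, give $|Z(n)|\lesssim I^A\N$ there. For the remaining integers $n>R-1$ we have $|\Phi_n|\Lambda^{2n}\le|\mathcal M(n)|$, and $|Z(n)|\lesssim n^A\N$ by \eqref{pest} and \eqref{Gint}. By the rapid decay of $\mathcal M$, the arc and these terms together contribute $O(\N I^{-4})$, which is again $O(\varepsilon\N y^{-3/2})$.

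Equation \eqref{split} thus becomes
\[
\omega[X]=\Cas_X\,\N\,\Big[\Phi(y)+O\big(\varepsilon\,y^{-3/2}\big)\Big]\,,\qquad y\ge y_0\,.
\]
By \eqref{Phipos} this is positive once $\varepsilon$ is small enough. This completes the proof of \eqref{pos}.

\end{document}
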